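\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The Hall ray of a Veech surface]{A short proof that the Lagrange spectrum\\ of a Veech surface has a Hall ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Marchese and Ulcigrai proved that the Lagrange spectrum of every Veech surface contains a half-line.
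We give a short, elementary proof of their theorem, with an explicit half-line.
The argument rests on a nested interval construction and on an identity between determinants of plane vectors.
It needs no coding of geodesics and no theorem on sums of Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}
The quality of the rational approximations to an irrational number $\alpha$ is measured by
\[
	L(\alpha):=\limsup_{q\to\infty}\ \max_{p\in\mathbb{Z}}\frac{1}{q|q\alpha-p|},
\]
and the values of this function form the classical \emph{Lagrange spectrum}, see~\cite{CF}.
By a theorem of Hall~\cite{Hall}, every sufficiently large number is such a value.
A half-line $[r,+\infty]$ contained in a spectrum of this kind is called a \emph{Hall ray}.

Hubert, Marchese and Ulcigrai~\cite{HMU} extended the definition to a translation surface $S$.
The role of the integer vectors is played by the set $\Hol(S)\subset\RR^2$ of displacement vectors of saddle connections.
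Write $v\wedge w$ for the determinant of two vectors and $\langle v,w\rangle$ for their scalar product.
If $a$ is a unit vector in direction $\theta$, one sets
\begin{equation}\label{eq:defL}
	L_S(\theta):=\limsup_{\substack{v\in\Hol(S)\\ |\langle v,a\rangle|\to\infty}}\frac{1}{\Area(v,\theta)},
	\qquad \Area(v,\theta):=|v\wedge a|\cdot|\langle v,a\rangle|.
\end{equation}
For a Veech surface $S$ of area one, the set $\cL(S)$ of values of $L_S$ is the \emph{Lagrange spectrum} of $S$.
We keep the same notation for surfaces of any area.

Our purpose is to give a simple proof of the following result, which, apart from the explicit constant, is the main theorem of Artigiani, Marchese and Ulcigrai in~\cite{AMU}.
The number $0<\tau(S)<\infty$ is the largest width of a cusp of the Veech group, normalized as in \S~\ref{sec:Veech}.
It equals $1$ for the square torus.

\begin{thm}[Existence of a Hall ray]\label{thm:main}
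For every Veech translation surface $S$ we have
\[
	[63\,\tau(S),+\infty]\subset\cL(S).
\]
\end{thm}

We briefly review the earlier work.
For square-tiled surfaces an explicit Hall ray was found in~\cite{HMU} by means of classical continued fractions.
Schmidt and Sheingorn~\cite{SS} obtained Hall rays in the \emph{Markoff} spectra of cusped hyperbolic surfaces, where a supremum replaces the upper limit.
Parkkonen and Paulin~\cite{PP} treated Lagrange spectra of negatively curved manifolds of dimension at least three.
Neither of these two results covers Theorem~\ref{thm:main}.

The proof in~\cite{AMU} codes geodesics by Bowen--Series expansions, accelerates the coding in the cusps and expresses $L_S$ by two generalized continued fractions.
It then describes the gaps of two Cantor sets and uses distortion estimates to check the hypotheses of Hall's theorem on sums of Cantor sets.
Its authors note that it gives no quantitative estimate for the beginning of the ray.
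In~\cite{AMU2} they extended this approach to all non-uniform lattices in $\SL(2,\RR)$, and proved a stability result which we do not address.
These are the only proofs we know of.

We keep Hall's idea of writing the desired value $L$ in terms of two badly approximable numbers, and then approximating both of them better and better.
Fix a saddle connection $e$.
Nested intervals give two badly approximable slopes $x$ and $x+L$, which we approximate alternately by saddle connections $u_1,u_2,\dots$.
We choose a parabolic element $P_j$ of the Veech group fixing $u_j$, and show that any limit direction $\theta$ of the sequence
\begin{equation}\label{eq:sequence}
	e,\quad u_1,\quad P_1e,\quad P_1u_2,\quad P_1P_2e,\quad P_1P_2u_3,\quad\dots
\end{equation}
satisfies $L_S(\theta)=L$.

Several ingredients come from elsewhere.
Broderick, Fishman and Simmons~\cite[Theorem~2.6]{BFS} saw that, for the classical spectrum, Hall's theorem on Cantor sets can be replaced by a game in the style of Schmidt~\cite{Schmidt} and McMullen~\cite{McM}.
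Our Lemma~\ref{lem:bad} is their argument, stripped of the language of games.
The identity~\eqref{eq:reciprocity} is an elementary, exact counterpart of Behrstock's inequality~\cite{Behrstock}, and Lemmas~\ref{lem:on} and~\ref{lem:off} follow the usual local-to-global reasoning based on that inequality, compare~\cite{BBF}.
On the torus, the passage $e,u_j,P_je$ corresponds to the folding of a continued fraction, see~\cite{PS}.
Our contribution is the observation that~\eqref{eq:sequence} turns two badly approximable slopes into a Lagrange value, with all cusps controlled at once and without any coding.

\subsection*{Structure of the paper}
The standard facts that we use are listed in \S~\ref{sec:background}.
In \S~\ref{sec:twists} we express $L_S$ by a family of distances between directions.
In \S~\ref{sec:Hall} we state two results and deduce Theorem~\ref{thm:main} from them.
They are proved in \S~\ref{sec:formula} and \S~\ref{sec:visible} respectively.

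\section{Background}\label{sec:background}
\subsection{Translation surfaces}
A translation surface $S$ is compact and comes with a non-empty finite set of conical singularities or marked points.
The set $\Hol(S)$ has finitely many elements in each bounded region and in each direction, and $\Hol(g\cdot S)=g\Hol(S)$ for $g\in\SL(2,\RR)$.
Let $\sys(S)$ be the length of a shortest saddle connection.
The open ball of radius $\sys(S)/2$ around a singularity is an embedded cone of angle at least $2\pi$.
Comparing areas, we get
\begin{equation}\label{eq:systole}
	\sys(g\cdot S)\leq R:=2\sqrt{\Area(S)/\pi}\qquad\text{for all }g\in\SL(2,\RR).
\end{equation}

In each saddle connection direction take the shortest vector of $\Hol(S)$, considered up to sign, and call $\Lambda$ the set of these vectors.
Thus \emph{distinct elements of $\Lambda$ are never parallel}.

\subsection{Veech surfaces}\label{sec:Veech}
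The \emph{Veech group} $V(S)$ is the stabilizer of $S$ in $\SL(2,\RR)$.
It is discrete and it preserves $\Lambda$.
From now on $S$ is a \emph{Veech surface}, which means that $V(S)$ is a lattice.
We use two classical results.
\begin{itemize}
\item (Veech~\cite{Veech}, see also~\cite{Vorobets}.) Every saddle connection direction is fixed by a parabolic element of $V(S)$.
Since a lattice has finitely many cusps, $\Lambda$ therefore consists of finitely many $V(S)$-orbits.
\item (Shimizu's lemma~\cite{Shimizu}.) If a discrete subgroup of $\SL(2,\RR)$ contains $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $kc\neq0$, then $|kc|\geq1$.
\end{itemize}

The elements of $\SL(2,\RR)$ which fix a vector $v\neq0$ are the shears
\[
	P_v^k\colon a\mapsto a+k\,(v\wedge a)\,v,\qquad k\in\RR,
\]
and the square of any parabolic element with eigenvector $v$ is one of them.
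So for $v\in\Lambda$ there is a least $k(v)>0$ with $P_v^{k(v)}\in V(S)$.
As $gP_v^kg^{-1}=P_{gv}^k$, this number depends only on the orbit of $v$, and we can set
\[
	\tau(S):=\max_{v\in\Lambda}k(v).
\]
Dilating $S$ by a factor $\lambda$ divides both $\tau(S)$ and $L_S$ by $\lambda^2$.
Hence \emph{we assume from now on that $\tau(S)=1$}.
Then
\begin{equation}\label{eq:separation}
	|v\wedge w|\geq1\qquad\text{for all distinct }v,w\in\Lambda.
\end{equation}
Indeed, let $\delta=v\wedge w$.
In the basis $(v,w/\delta)$ the matrices of $P_v^{k(v)}$ and $P_w^{k(w)}$ are $\left(\begin{smallmatrix}1&k(v)\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-k(w)\delta^2&1\end{smallmatrix}\right)$, so Shimizu's lemma gives $\delta^2\geq k(v)k(w)\delta^2\geq1$.

\section{Lagrange values via twists}\label{sec:twists}
\begin{defi}[Twist]
Let $a,b,v$ be non-zero vectors, with $a$ and $b$ not parallel to $v$.
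The \emph{twist} between $a$ and $b$ at $v$ is
\[
	d_v(a,b):=\frac{|a\wedge b|}{|v\wedge a|\,|v\wedge b|}.
\]
\end{defi}
The twist is unchanged if the same element of $\SL(2,\RR)$ is applied to all three vectors.
It depends only on the directions of $a$ and $b$, so we also allow directions as arguments.
If we rescale $a$ and $b$ so that they lie on the line $\{z: v\wedge z=1\}$, then $a-b=\pm d_v(a,b)\,v$.
Therefore \emph{$d_v$ is a distance}, which identifies the complement in $\RR\PP^1$ of the direction of $v$ with the Euclidean line.
The shear $P_v^k$ is a translation of this line:
\begin{equation}\label{eq:shear}
	d_v(a,P_v^ka)=|k|.
\end{equation}
For pairwise non-parallel $v,w,a$, the definition gives at once
\begin{equation}\label{eq:reciprocity}
	d_v(w,a)\cdot d_w(v,a)=|v\wedge w|^{-2}.
\end{equation}
When $v,w\in\Lambda$ the right-hand side is at most $1$ by~\eqref{eq:separation}, and so
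\begin{equation}\label{eq:dichotomy}
	d_v(w,a)>1\quad\Longrightarrow\quad d_w(v,a)<1.
\end{equation}

\begin{lem}\label{lem:values}
If $e\in\Lambda$ and $\theta$ is not a saddle connection direction, then
\[
	L_S(\theta)=\limsup_{v\in\Lambda,\ |v|\to\infty}d_v(e,\theta).
\]
\end{lem}
\begin{proof}
We may replace $\Lambda$ by $\Hol(S)$ on the right, because $d_{\lambda v}\leq d_v$ for $\lambda\geq1$ and each direction contains finitely many vectors of $\Hol(S)$.
We ignore the finitely many vectors parallel to $e$, so that $|v\wedge e|\geq1$.
With $a$ as in~\eqref{eq:defL}, we must compare
\[
	\frac{1}{\Area(v,\theta)}=\frac{1}{|v\wedge a|\,|\langle v,a\rangle|}
	\qquad\text{and}\qquad
	d_v(e,\theta)=\frac{|e\wedge a|}{|v\wedge a|\,|v\wedge e|}.
\]
Sequences along which $|v\wedge a|\to\infty$ contribute $0$ to either upper limit.
Along a sequence with $|v\wedge a|$ bounded, the conditions $|v|\to\infty$ and $|\langle v,a\rangle|\to\infty$ are equivalent.
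They imply $v/\langle v,a\rangle\to a$, so the ratio of the two quantities tends to $1$.
Every sequence has a subsequence of one of these two types, and the claim follows.
\end{proof}

\section{Existence of a Hall ray}\label{sec:Hall}
Two results are needed for Theorem~\ref{thm:main}.
The first computes the Lagrange value at the end of a suitable sequence in $\Lambda$.
The second supplies the vectors from which such a sequence is built.

\subsection{A formula for Lagrange values}
\begin{defi}[Visibility and chains]
Two distinct vectors $u,w\in\Lambda$ are \emph{visible} from each other if
\[
	d_v(u,w)\leq61\qquad\text{for all }v\in\Lambda\setminus\{u,w\}.
\]
A \emph{chain} is a sequence $(w_n)_{n\geq0}$ in $\Lambda$ such that consecutive terms are visible from each other, $|w_n\wedge w_{n+1}|\to\infty$, and
\[
	t_n:=d_{w_n}(w_{n-1},w_{n+1})\geq4\qquad\text{for all }n\geq1.
\]
\end{defi}
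Visibility is a symmetric relation, and it is preserved by $V(S)$.

\begin{thm}[Chain formula]\label{thm:formula}
For every chain with $\limsup_n t_n\geq63$ there is a direction $\theta$ such that
\[
	L_S(\theta)=\limsup_{n\to\infty}t_n.
\]
\end{thm}

\subsection{Visible vectors with prescribed twist}
Fix any $e\in\Lambda$.

\begin{prop}\label{prop:visible}
For every real $L>0$ there is a sequence $(u_j)_{j\geq1}$ in $\Lambda$ of vectors visible from $e$ such that $|e\wedge u_j|\to\infty$ and $d_e(u_j,u_{j+1})\to L$.
\end{prop}

\subsection{Concluding arguments}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\tau(S)=1$.
Let $63\leq L<\infty$ and take $(u_j)$ from Proposition~\ref{prop:visible}.
Discarding finitely many terms, we have $d_e(u_j,u_{j+1})\geq4$ for all $j$.
Since $k(u_j)\leq1$, there is $k_j\in[4,5]$ such that $P_j:=P_{u_j}^{k_j}\in V(S)$.
Put $G_0:=\Id$ and $G_j:=P_1\cdots P_j$, and consider the sequence~\eqref{eq:sequence}, that is
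\[
	w_{2j}:=G_je,\qquad w_{2j+1}:=G_ju_{j+1}\qquad(j\geq0).
\]
As $P_j$ fixes $u_j$, for $j\geq1$ we have
\begin{align*}
	(w_{2j-2},w_{2j-1},w_{2j})&=G_{j-1}\cdot(e,u_j,P_je),\\
	(w_{2j-1},w_{2j},w_{2j+1})&=G_j\cdot(u_j,e,u_{j+1}).
\end{align*}
Thus $\{w_{2j-2},w_{2j-1}\}$ and $\{w_{2j-1},w_{2j}\}$ are both images of $\{e,u_j\}$ under $V(S)$.
So consecutive terms are visible from each other and $|w_n\wedge w_{n+1}|\to\infty$.
The same two equalities, together with~\eqref{eq:shear}, give
\[
	t_{2j-1}=k_j,\qquad t_{2j}=d_e(u_j,u_{j+1}).
\]
Hence $(w_n)$ is a chain with $\limsup t_n=L$, and $L\in\cL(S)$ by Theorem~\ref{thm:formula}.
To obtain the value $+\infty$, keep the same $u_j$ and choose $k_j\in[j+3,j+4]$ instead.
\end{proof}

\section{The formula via chains}\label{sec:formula}
Fix a chain $(w_n)$ and set $\eta_n:=|w_n\wedge w_{n+1}|^{-2}$, so that $\eta_n\leq1$ and $\eta_n\to0$.
We estimate $d_v(w_0,w_m)$, first for $v$ in the chain and then for all other $v\in\Lambda$.

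\begin{lem}\label{lem:on}
The vectors $w_n$ are pairwise distinct, and for $0<n<m$ we have
\[
	|d_{w_n}(w_0,w_m)-t_n|\leq\eta_{n-1}+\eta_n.
\]
In particular $d_{w_n}(w_0,w_m)\geq2$.
\end{lem}
\begin{proof}
We show by induction on $m-n$ that, for $0\leq n<m$,
\[
	w_m\neq w_n\qquad\text{and}\qquad d_{w_n}(w_{n+1},w_m)\leq\eta_n.
\]
This is clear for $m=n+1$.
For $m\geq n+2$, the statement for $n+1$ and $m$ gives
\[
	d_{w_{n+1}}(w_n,w_m)\geq t_{n+1}-d_{w_{n+1}}(w_{n+2},w_m)\geq 4-1>1.
\]
So $w_m\neq w_n$, and~\eqref{eq:reciprocity} yields $d_{w_n}(w_{n+1},w_m)\leq\eta_n$, as required.

The same induction applied to the reversed sequence $w_n,w_{n-1},\dots,w_0$ gives $d_{w_n}(w_{n-1},w_0)\leq\eta_{n-1}$.
The lemma now follows from the triangle inequality for $d_{w_n}$.
\end{proof}

\begin{lem}\label{lem:off}
If $v\in\Lambda$ is not a term of the chain, then $d_v(w_0,w_m)\leq63$ for all $m$.
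\end{lem}
\begin{proof}
We may assume $d_v(w_0,w_m)>1$.
Let $n$ be the least index with $d_v(w_0,w_n)>1$, so that $0<n\leq m$.
We claim that $d_v(w_n,w_m)<1$.
This is trivial if $n=m$.
If $n<m$, then $d_{w_n}(w_0,v)<1$ by~\eqref{eq:dichotomy}, while $d_{w_n}(w_0,w_m)\geq2$ by Lemma~\ref{lem:on}.
Hence $d_{w_n}(v,w_m)>1$, and a second use of~\eqref{eq:dichotomy} proves the claim.
Since $w_n$ is visible from $w_{n-1}$, we conclude that
\[
	d_v(w_0,w_m)\leq d_v(w_0,w_{n-1})+d_v(w_{n-1},w_n)+d_v(w_n,w_m)\leq1+61+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\theta\in\RR\PP^1$ be a limit point of the directions of the $w_m$.
For each $v\in\Lambda\setminus\{w_0\}$ the two lemmas show that $d_v(w_0,w_m)$ stays bounded as $m\to\infty$.
So $\theta$ is not the direction of $v$, and the estimates pass to the limit:
\begin{align*}
	|d_{w_n}(w_0,\theta)-t_n|&\leq\eta_{n-1}+\eta_n &&\text{for }n\geq1,\\
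	d_v(w_0,\theta)&\leq63 &&\text{for $v\in\Lambda$ not in the chain.}
\end{align*}
Since $d_{w_1}(w_0,\theta)\geq2$, neither is $\theta$ the direction of $w_0$.
The $w_n$ are distinct, so $|w_n|\to\infty$.
As $\eta_n\to0$ and $\limsup t_n\geq63$, Lemma~\ref{lem:values} with $e=w_0$ gives $L_S(\theta)=\limsup t_n$.
\end{proof}

\section{Visible vectors}\label{sec:visible}
It remains to prove Proposition~\ref{prop:visible}.
Choose $f\in\RR^2$ with $e\wedge f=1$.
Write each $v\in\Lambda^*:=\Lambda\setminus\{e\}$ as $v=p_ve+q_vf$, with the sign of $v$ chosen so that $q_v=e\wedge v>0$.
By~\eqref{eq:separation} we have $q_v\geq1$ and, for distinct $v,w\in\Lambda^*$,
\begin{equation}\label{eq:fractions}
	d_e(v,w)=\left|\frac{p_v}{q_v}-\frac{p_w}{q_w}\right|=\frac{|v\wedge w|}{q_vq_w}\geq\frac{1}{q_vq_w}.
\end{equation}
Call a real number $x$ \emph{bad} if $|x-p_v/q_v|\geq1/(60q_v^2)$ for all $v\in\Lambda^*$.

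\begin{lem}\label{lem:bad}
For every $L\in\RR$ there is $x\in\RR$ such that $x$ and $x+L$ are both bad.
\end{lem}
\begin{proof}
For $n\geq0$ let $\delta_n:=6^{-n}/60$.
Let $U_n$ be the union of the open intervals of radius $\delta_n$ centred at the points $p_v/q_v$ with $6^n\leq q_v^2<6^{n+1}$.
A number outside all the $U_n$ is bad.
By~\eqref{eq:fractions}, the centres of the intervals of $U_n$ are more than $6^{-n-1}=10\delta_n$ apart, so the gaps between these intervals are longer than $8\delta_n$.

We construct nested closed intervals $I_n$ of length $8\delta_n$, starting from any $I_0$.
The interval $I_n$ meets at most one component of $U_n$ and at most one of $U_n-L$.
Removing them leaves at most three closed intervals, of total length at least $4\delta_n$.
One of these contains a closed interval of length $4\delta_n/3=8\delta_{n+1}$, which we take as $I_{n+1}$.
If $x$ is the common point of the $I_n$, then neither $x$ nor $x+L$ lies in any $U_n$.
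\end{proof}

\begin{lem}\label{lem:approx}
If $x$ is bad, there is a sequence of vectors $u\in\Lambda^*$ visible from $e$ along which $q_u\to\infty$ and $p_u/q_u\to x$.
\end{lem}
\begin{proof}
Put $\epsilon_v:=p_v-xq_v$, so that $q_v|\epsilon_v|\geq1/60$ for all $v\in\Lambda^*$.
For $T>R$, with $R$ as in~\eqref{eq:systole}, consider the linear map of determinant one
\[
	A_T\colon pe+qf\mapsto\bigl(T(p-xq),\,q/T\bigr).
\]
Let $u=u(T)\in\Lambda$ minimize $|A_Tu|$.
By~\eqref{eq:systole} we have $|A_Tu|\leq R<T=|A_Te|$, so $u\neq e$ and $|\epsilon_u|\leq R/T$.
As $T\to\infty$ we get $p_u/q_u\to x$ and $q_u\geq1/(60|\epsilon_u|)\to\infty$.

To see that $u$ is visible from $e$, let $v\in\Lambda\setminus\{e,u\}$.
We have
\[
	d_v(e,u)=\frac{q_u}{q_v|u\wedge v|},
\]
which is at most $1$ if $q_u\leq q_v$.
If $q_u>q_v$, the minimality of $|A_Tu|$ forces $|\epsilon_u|\leq|\epsilon_v|$.
From $u\wedge v=\epsilon_uq_v-q_u\epsilon_v$ we then get $q_u|\epsilon_v|\leq|u\wedge v|+q_v|\epsilon_v|$.
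Dividing by $q_v|\epsilon_v|\,|u\wedge v|$ gives
\[
	d_v(e,u)\leq\frac{1}{q_v|\epsilon_v|}+\frac{1}{|u\wedge v|}\leq60+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visible}]
Take $x$ from Lemma~\ref{lem:bad}.
Apply Lemma~\ref{lem:approx} to $x$ and to $x+L$, and let $(u_j)$ run alternately through the two resulting sequences.
Each $u_j$ is visible from $e$ and $|e\wedge u_j|=q_{u_j}\to\infty$.
Finally $d_e(u_j,u_{j+1})\to L$ by~\eqref{eq:fractions}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMU} M.~Artigiani, L.~Marchese and C.~Ulcigrai, \emph{The Lagrange spectrum of a Veech surface has a Hall ray}, Groups Geom. Dyn. \textbf{10} (2016), 1287--1337; arXiv:1409.7023.

\bibitem{AMU2} M.~Artigiani, L.~Marchese and C.~Ulcigrai, \emph{Persistent Hall rays for Lagrange spectra at cusps of Riemann surfaces}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1710.02042.

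\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem{BFS} R.~Broderick, L.~Fishman and D.~Simmons, \emph{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, Acta Arith. \textbf{188} (2019); arXiv:1703.09015.

\bibitem{CF} T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{Hall} M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{HMU} P.~Hubert, L.~Marchese and C.~Ulcigrai, \emph{Lagrange spectra in Teichm\"uller dynamics via renormalization}, Geom. Funct. Anal. \textbf{25} (2015), 180--255.

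\bibitem{McM} C.~T. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. \textbf{20} (2010), 726--740.

\bibitem{PP} J.~Parkkonen and F.~Paulin, \emph{Prescribing the behaviour of geodesics in negative curvature}, Geom. Topol. \textbf{14} (2010), 277--392.

\bibitem{PS} A.~J. van der Poorten and J.~Shallit, \emph{Folded continued fractions}, J. Number Theory \textbf{40} (1992), 237--250.

\bibitem{SS} T.~A. Schmidt and M.~Sheingorn, \emph{Riemann surfaces have Hall rays at each cusp}, Illinois J. Math. \textbf{41} (1997), 378--397.

\bibitem{Schmidt} W.~M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Shimizu} H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\bibitem{Veech} W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

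\bibitem{Vorobets} Ya.~B. Vorobets, \emph{Planar structures and billiards in rational polygons: the Veech alternative}, Russian Math. Surveys \textbf{51} (1996), 779--817.

\end{thebibliography}

\end{document}
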